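\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\naturals}{\mathbb N}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\pow}{\mathscr P}
\newcommand{\score}[1]{\mathrm{sc}_{#1}}
\newcommand{\axiom}[2]{\par\medskip\noindent\fbox{\parbox{0.96\textwidth}{\textbf{#1.} #2}}\par\medskip}

\begin{document}

\title{A Short Proof of the Characterization of\\ Consistent Approval-Based Multi-Winner Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lackner and Skowron proved that a rule which ranks committees on the basis of approval ballots is a counting rule exactly when it is symmetric, consistent, weakly efficient, and continuous. We give a short, elementary proof of this theorem that uses no earlier characterization result. The counting function is read off from a single pair of committees that differ in one candidate, and an identity involving two transpositions carries it over to all other pairs. The same argument shows that dropping continuity yields precisely the counting rules with ties broken by further counting rules, as Lackner and Skowron conjectured.
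\end{abstract}

\section{Introduction}

In an approval-based multi-winner election, each voter names the candidates she finds acceptable, and a \emph{committee} of $k$ candidates has to be formed. An \emph{approval-based committee (ABC) ranking rule} turns the ballots into a ranking of all committees. Many familiar rules do so by adding up points. A voter who approves $x$ members of a committee gives it $x$ points under Multi-Winner Approval Voting, $1+\frac12+\dots+\frac1x$ points under Proportional Approval Voting (PAV), and $\min(x,1)$ points under Approval Chamberlin--Courant. In general, an \emph{ABC counting rule} lets this voter give $f(x,y)$ points, where $y$ is the size of her ballot and $f$ is non-decreasing in $x$.

Counting rules are \emph{consistent}: a comparison on which two electorates agree survives when they are merged. \citet{LS21} showed that, in the presence of three mild axioms, no other rule is consistent. What makes this harder than its single-winner counterpart is that pairs of committees do not all look alike. Renaming the candidates cannot turn two overlapping committees into two disjoint ones, so it is not clear why one point system should govern both kinds of comparison.

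A small example shows how we deal with this. Two voters approve $\{a,b\}$ and $\{a,c\}$, and we want to compare $U=\{a,b\}$ with $W=\{c,d\}$. The PAV scores of $U$ and $W$ are $\frac52$ and $1$, and the committee $X=\{b,c\}$, which lies between them, has score $2$. Now let the second voter approve $b$ instead of $a$. Neither $U$ nor $W$ distinguishes $a$ from $b$, so their scores stay the same. In fact, no symmetric and consistent rule changes its comparison of $U$ and $W$. The score of $X$, however, rises to $\frac52$, and $X$ is now tied with $U$. Thus it suffices to compare $X$ with $W$, and these two committees differ in only one candidate. We will see that, once ballots may have negative multiplicities, one explicit formula produces such a tie in every election.

\subsection{Main results}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[\citealp{LS21}]\label{thm:main}
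The ABC counting rules are exactly the ABC ranking rules that are symmetric, consistent, weakly efficient, and continuous.
\end{theorem}

The proof is self-contained and covers all committee sizes and all numbers of candidates. It treats ballots of all sizes at once, and it treats ties together with strict comparisons.

Two extensions follow by the same method; neither is needed for Theorem~\ref{thm:main}. First, we describe all symmetric and consistent ABC ranking rules (Theorem~\ref{thm:lex}). This answers a question, and confirms a conjecture, from the conclusions of Lackner and Skowron's paper. Second, we replace approval ballots by an arbitrary finite ballot format (Theorem~\ref{thm:ballots}).

\subsection{Related Work}

The characterization of scoring rules through consistency goes back to \citet{Smith73} and \citet{Young74,Young75}, who also identified the role of continuity in excluding tie-breaking by further scores. \citet{Myerson95} and \citet{Pivato13} obtained versions for abstract ballots, the latter with scores in an ordered abelian group. We borrow two standard tools from this literature. The first is to allow negative numbers of voters, as in \citet{Young75}. The second is to represent the comparison of two fixed outcomes by an additive function. This is an instance of the theorem of \citet{Holder01} on Archimedean ordered groups, and we include the classical argument for it.

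For committees and ranked ballots, \citet{SFS19} characterized the committee scoring rules. They first represent each pairwise comparison additively and then carry out a long induction whose base is Young's theorem. The proof of \citet{LS21}, which is the only earlier proof of Theorem~\ref{thm:main} that we know, builds on this result and adds nine lemmas. It applies the ranked-ballot theorem separately to each ballot size, calibrates the resulting functions against each other, and verifies the calibration by a series of approximation arguments. We need none of these three steps.

Closest to our approach is the work of \citet{DL24}, who characterize two subclasses of counting rules in the model where only the winning committees are returned. Like us, they begin with committees that differ in one candidate and obtain the scoring function by summing increments. They reach the remaining pairs by studying linear dependencies among separating hyperplanes along a chain of committees. Thus the plan of moving from close pairs to distant ones is not ours; it appears both there and in \citet{SFS19}. To our knowledge, the new ingredient is the step that makes this move, Lemma~\ref{lem:all}. Because of it, only one pair of committees needs a numerical representation.

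\subsection{Structure of the Paper}

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:counting} recalls counting rules and the axioms. The proof that the axioms force a counting rule is given in full in Section~\ref{sec:proof}. We state the extensions in Section~\ref{sec:ext} and conclude in Section~\ref{sec:concl}. The extensions are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

We use the model of \citet{LS21}. Let $[i,j]=\{i,\dots,j\}$. For a set $C$, the family of its subsets is $\pow(C)$, and that of its $k$-element subsets is $\pow_k(C)$. A weak order is a complete and transitive relation. A map $h$ between abelian groups is \emph{additive} if $h(A+B)=h(A)+h(B)$ for all $A,B$.

\medskip\noindent
\textbf{Approval profiles.}
Fix a set $C$ of $m$ candidates. A \emph{ballot} is a subset of $C$, and a \emph{profile} $A$ assigns a ballot $A(v)$ to each voter $v$ in a finite set $V\subset\naturals$. The profile $A+B$ is the union of $A$ and $B$, with voters renamed if the two electorates overlap, and $nA$ is the sum of $n$ copies of $A$. A permutation $\sigma$ of $C$ acts on subsets of $C$ and, ballot by ballot, on profiles. It \emph{fixes} a set $S$ if $\sigma S=S$. The transposition of candidates $a$ and $b$ is written $(a\,b)$.

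\medskip\noindent
\textbf{Committees and ranking rules.}
Fix $k$ with $1\le k<m$. A \emph{committee} is an element of $\pow_k(C)$. Committees $U$ and $W$ are \emph{adjacent} if $|U\setminus W|=1$. An \emph{ABC ranking rule} $\calF$ assigns to every profile $A$ a weak order $\calF(A)$ on the committees. We denote this order by $\succeq_A$, its strict part by $\succ_A$, and its ties by $\sim_A$.

\section{ABC Counting Rules}\label{sec:counting}

\subsection{Defining ABC Counting Rules}

For a function $f\colon[0,k]\times[0,m]\to\reals$, the \emph{score} of a committee $W$ in a profile $A$ with voter set $V$ is
\[
\score{f}(W,A)=\sum_{v\in V} f\bigl(|A(v)\cap W|,\,|A(v)|\bigr).
\]
We call $f$ a \emph{counting function} if it is non-decreasing in its first argument. The rule $\calF$ is an \emph{ABC counting rule}\footnote{The journal version of \citet{LS21} uses the name \emph{ABC scoring rule}.} if, for some counting function $f$,
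\begin{equation}\label{eq:goal}
U\succeq_A W\iff \score{f}(U,A)\ge\score{f}(W,A)
\end{equation}
holds for all committees $U,W$ and all profiles $A$. For every $f$, scores are additive in the profile, and every permutation $\sigma$ of $C$ satisfies
\begin{equation}\label{eq:inv}
\score{f}(\sigma W,\sigma A)=\score{f}(W,A).
\end{equation}

\subsection{Basic Axioms}\label{sec:axioms}

Each axiom is required for all committees $U,W$ and all profiles $A,B$.

\axiom{Symmetry}{Renaming the voters of $A$ does not change $\calF(A)$ (\emph{anonymity}). For each permutation $\sigma$ of $C$, we have $U\succeq_A W$ if and only if $\sigma U\succeq_{\sigma A}\sigma W$ (\emph{neutrality}).}

\axiom{Consistency}{Suppose that $A$ and $B$ have disjoint electorates, $U\succeq_A W$, and $U\succeq_B W$. Then $U\succeq_{A+B}W$. If moreover $U\succ_A W$, then $U\succ_{A+B}W$.}

\axiom{Weak efficiency}{If no ballot in $A$ meets $W\setminus U$, then $U\succeq_A W$.}

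\axiom{Continuity}{If $U\succ_B W$, then $U\succ_{A+nB}W$ for some integer $n\ge1$.}

Counting rules satisfy all four axioms. Symmetry holds because scores ignore the names of voters and obey~\eqref{eq:inv}. Consistency and continuity follow from the additivity of scores. Weak efficiency holds because a ballot $S$ that misses $W\setminus U$ has $|S\cap W|\le|S\cap U|$. This is one direction of Theorem~\ref{thm:main}.

\section{Characterization of ABC Counting Rules}\label{sec:proof}

We now prove the other direction. Throughout this section, $\calF$ is a symmetric and consistent ABC ranking rule. The other two axioms are mentioned where they are needed.

\paragraph{Overview of the proof of Theorem~\ref{thm:main}.}
In Section~\ref{sec:signed} we extend $\calF$ so that profiles can be subtracted. In Section~\ref{sec:adjacent} we construct $f$ from one pair of adjacent committees and obtain~\eqref{eq:goal} for all adjacent pairs. In Section~\ref{sec:arbitrary} we deduce~\eqref{eq:goal} for all pairs.

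\subsection{$\calF$ Extends to Signed Profiles}\label{sec:signed}

By anonymity, we may identify a profile with the vector that records how often each ballot is cast. Consistency then applies to any two profiles. A \emph{signed profile} is an arbitrary element of $\calZ=\mathbb Z^{\pow(C)}$, and we identify a ballot with the corresponding unit vector. Scores and the action of permutations extend additively to $\calZ$, and~\eqref{eq:inv} remains valid.

Neutrality and consistency, respectively, give two facts about ties.
\begin{itemize}
\item[(T1)] If some permutation exchanges $U$ and $W$ and fixes $A$, then $U\sim_A W$.
\item[(T2)] If $U\sim_B W$, then $U$ and $W$ compare in the same way in $A$ and in $A+B$.
\end{itemize}

\begin{lemma}\label{lem:signed}
The rule $\calF$ extends to a neutral and consistent map from $\calZ$ to weak orders on committees. If $\calF$ is continuous, so is the extension.
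\end{lemma}

\begin{proof}
Let $E$ contain every ballot once. Any two committees are exchanged by some permutation, and every permutation fixes $E$. By (T1) and (T2), $\calF(A+E)=\calF(A)$ for every profile $A$. Hence we can extend $\calF$ to $A\in\calZ$ by setting $\calF(A)=\calF(A+jE)$ for any $j$ that makes all entries of $A+jE$ positive. Neutrality carries over since $\sigma(A+jE)=\sigma A+jE$. Consistency (take $n=1$) and continuity carry over since $(A+jE)+n(B+jE)=(A+nB)+(n+1)jE$.
\end{proof}

From now on $\calF$ denotes this extension, so (T1) and (T2) hold on $\calZ$. By (T1), all committees are tied in $0=A+(-A)$. Consistency therefore gives
\begin{equation}\label{eq:neg}
U\succeq_A W\iff W\succeq_{-A}U.
\end{equation}

\begin{lemma}\label{lem:swap}
If a transposition $\tau$ fixes both $U$ and $W$, then $U\sim_{\tau B-B}W$ for every $B\in\calZ$.
\end{lemma}

\begin{proof}
The signed profile $D=\tau B-B$ satisfies $\tau D=-D$. By neutrality and~\eqref{eq:neg},
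\[
U\succeq_D W\iff U\succeq_{-D}W\iff W\succeq_D U.
\]
Since $\succeq_D$ is complete, $U\sim_D W$.
\end{proof}

\subsection{$\calF$ is an ABC Counting Rule on Adjacent Committees}\label{sec:adjacent}

The next lemma is H\"older's theorem in the form we need. Its proof measures each profile against the multiples of a fixed one.

\begin{lemma}\label{lem:holder}
Let $\calF$ be continuous and let $U,W$ be committees. There is an additive map $h\colon\calZ\to\reals$ such that $U\succeq_A W$ if and only if $h(A)\ge0$. In particular, by~\eqref{eq:neg}, $U\sim_A W$ if and only if $h(A)=0$.
\end{lemma}

\begin{proof}
Write $A\trianglerighteq B$ if $U\succeq_{A-B}W$, and $A\vartriangleright B$ if $U\succ_{A-B}W$. By consistency and~\eqref{eq:neg}, $\trianglerighteq$ is a weak order on $\calZ$ with strict part $\vartriangleright$, and weak or strict inequalities can be added. If $U$ and $W$ are always tied, take $h=0$. Otherwise fix some $P\vartriangleright0$. The integer multiples of $P$ are strictly increasing, and by continuity every $A\in\calZ$ lies strictly between two of them. So there is a unique integer $\lambda(A)$ with
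\[
(\lambda(A)+1)P\vartriangleright A\trianglerighteq\lambda(A)P.
\]
Adding these inequalities for $A$ and $B$ gives
\begin{equation}\label{eq:floor}
\lambda(A+B)-\lambda(A)-\lambda(B)\in\{0,1\}.
\end{equation}
Thus the sequence $2^{-j}\lambda(2^jA)$, $j\ge0$, is non-decreasing with steps of at most $2^{-j-1}$, and it has a limit $h(A)\ge\lambda(A)$. Applying~\eqref{eq:floor} to $2^jA$ and $2^jB$ shows that $h$ is additive.

If $A\trianglerighteq0$, then $h(A)\ge\lambda(A)\ge0$. Otherwise $-A\vartriangleright0$, and continuity gives an $n\ge1$ with $-nA\vartriangleright P$. Then $-n\,h(A)=h(-nA)\ge\lambda(-nA)\ge1$, so $h(A)<0$.
\end{proof}

For an adjacent pair, the values of $h$ on single ballots are the increments of the function we are looking for.

\begin{lemma}\label{lem:adjacent}
Let $\calF$ be continuous. There is a function $f\colon[0,k]\times[0,m]\to\reals$ such that~\eqref{eq:goal} holds for all adjacent $U,W$ and all $A\in\calZ$. If $\calF$ is weakly efficient, $f$ can be chosen to be a counting function.
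\end{lemma}

\begin{proof}
Fix adjacent committees $U=T\cup\{a\}$ and $W=T\cup\{b\}$. Every ordered pair of adjacent committees is the image of $(U,W)$ under a permutation. By neutrality and~\eqref{eq:inv}, it is enough to establish~\eqref{eq:goal} for this one pair. Let $h$ be given by Lemma~\ref{lem:holder}.

Consider the ballots $S$ with $a\in S$ and $b\notin S$. Two of them with the same values of $x=|S\cap U|$ and $y=|S|$ can be turned into each other by transpositions within $T$ and within $C\setminus(U\cup W)$. These transpositions fix $U$ and $W$, so by Lemma~\ref{lem:swap} they do not change $h$. Hence $h(S)=w(x,y)$ for some function $w$; we set $w(x,y)=0$ if $(x,y)$ arises from no such ballot. Define
\[
f(x,y)=\sum_{i=1}^{x}w(i,y).
\]
The ballots considered miss $W\setminus U=\{b\}$. Weak efficiency therefore implies $w\ge0$, which makes $f$ a counting function.

It remains to show that the additive map $\delta(A)=\score{f}(U,A)-\score{f}(W,A)$ equals $h$, and it suffices to check this on single ballots $S$. Let $\sigma=(a\,b)$. We have $\delta(\sigma S)=-\delta(S)$ by~\eqref{eq:inv}, and $h(\sigma S)=-h(S)$ by (T1) applied to $S+\sigma S$. If $S$ contains $a$ but not $b$, then $\delta(S)=f(x,y)-f(x-1,y)=h(S)$. If $S$ contains $b$ but not $a$, apply the previous case to $\sigma S$. Otherwise $\sigma S=S$, and so $\delta(S)=0=h(S)$.
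\end{proof}

\subsection{$\calF$ is an ABC Counting Rule on Arbitrary Committees}\label{sec:arbitrary}

We now carry out the step illustrated in the introduction. It requires neither continuity nor weak efficiency.

\begin{lemma}\label{lem:all}
If $f$ satisfies~\eqref{eq:goal} for all adjacent committees and all $A\in\calZ$, then it satisfies~\eqref{eq:goal} for all committees and all $A\in\calZ$.
\end{lemma}

\begin{proof}
We use induction on $d=|U\setminus W|$. For $d\le1$ there is nothing to prove, so let $d\ge2$. Choose distinct $a,b\in U\setminus W$ and some $c\in W\setminus U$, and put
\[
X=(U\setminus\{a\})\cup\{c\},\qquad \tau=(a\,b),\qquad \rho=(b\,c).
\]
Then $X$ is adjacent to $U$, and $|X\setminus W|=d-1$. Given $A\in\calZ$, let
\[
A'=A+\tau\rho A-\rho A.
\]
The transposition $\tau$ fixes $U$ and $W$. Hence passing from $A$ to $A'$ changes neither their scores, by~\eqref{eq:inv}, nor the way they compare, by Lemma~\ref{lem:swap} and (T2). As for $X$, we have $\rho X=X$ and $\tau\rho U=X$, so~\eqref{eq:inv} gives
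\[
\score{f}(X,A')=\score{f}(X,A)+\score{f}(U,A)-\score{f}(X,A)=\score{f}(U,A)=\score{f}(U,A').
\]
Since $U$ and $X$ are adjacent, it follows that $U\sim_{A'}X$. Transitivity and the induction hypothesis for $X$ and $W$ now yield
\begin{align*}
U\succeq_A W&\iff U\succeq_{A'}W\iff X\succeq_{A'}W\\
&\iff\score{f}(X,A')\ge\score{f}(W,A')\iff\score{f}(U,A)\ge\score{f}(W,A).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\calF$ satisfies the four axioms, Lemma~\ref{lem:adjacent} provides a counting function that satisfies~\eqref{eq:goal} for adjacent committees. By Lemma~\ref{lem:all} it does so for all committees, so $\calF$ is an ABC counting rule. The converse was checked in Section~\ref{sec:axioms}.
\end{proof}

\section{Extensions}\label{sec:ext}

Continuity was used only to obtain the map $h$ in Lemma~\ref{lem:holder}, and the form of the ballots was used only in Lemma~\ref{lem:adjacent}. Replacing one of these lemmas at a time gives two further results.

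\subsection{Rules without Continuity}

Let $f_1,\dots,f_r$ be real functions on $[0,k]\times[0,m]$. The \emph{composite rule} of $f_1,\dots,f_r$ ranks committees by $\score{f_1}$, breaks ties by $\score{f_2}$, breaks the remaining ties by $\score{f_3}$, and so on. \citet{LS21} asked for a description of all symmetric and consistent rules, and conjectured that tie-breaking by counting rules is what one gains by removing continuity from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lex}
An ABC ranking rule is symmetric and consistent if and only if it is a composite rule. It is symmetric, consistent, and weakly efficient if and only if it is a composite rule of counting functions.
\end{theorem}

\subsection{Other Types of Ballots}

Let $\calB$ be any finite non-empty set of ballots on which the permutations of $C$ act, for example the linear, weak, or partial orders on $C$. Profiles, ranking rules, symmetry, consistency, and continuity are defined as before.

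\begin{theorem}\label{thm:ballots}
A committee ranking rule for ballots from $\calB$ is symmetric, consistent, and continuous if and only if it ranks committees $W$ by $\sum_{v}g(W,A(v))$ for some $g\colon\pow_k(C)\times\calB\to\reals$ with $g(\sigma W,\sigma S)=g(W,S)$ for all $\sigma$, $W$, and $S$.
\end{theorem}

For linear orders, the condition on $g$ says that $g(W,S)$ depends only on the set of positions that $W$ occupies in $S$. The committee dominance axiom of \citet{SFS19}, applied to one-voter profiles, makes $g$ monotone in these positions. We thus also recover their characterization of committee scoring rules, on which the original proof of Theorem~\ref{thm:main} rests.

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} holds for a simple reason. When two committees differ in at least two candidates, the ballots can be altered so that their comparison is unaffected and one of them becomes tied with a committee in between. Consequently, a score that is correct for adjacent committees is correct for all of them.

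The argument compares committees that need not be winning, so it depends on the rule returning a full ranking. It does not settle the corresponding question for rules that return only the winning committees, for which we refer to \citet{DL24}.

\appendix

\section{Further Proof Details}\label{sec:app}

In both theorems, the ``if'' parts follow as in Section~\ref{sec:axioms}. We prove the ``only if'' parts.

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
We first show that Lemma~\ref{lem:holder} holds without continuity if $h$ may take values in a lexicographically ordered space $\reals^r$. We keep the notation of its proof and assume that $U$ and $W$ are not always tied, as otherwise $h=0$ works.

Let $L_0=\calZ$, and suppose that a subgroup $L_{i-1}$ of $\calZ$ has been defined. If $U$ and $W$ are tied on all of $L_{i-1}$, stop. Otherwise choose a basis of the free abelian group $L_{i-1}$, change signs so that every basis element is $\trianglerighteq0$, and let $P$ be the sum of the basis. Some basis element is $\vartriangleright0$, so $P\vartriangleright0$. For $A\in L_{i-1}$ and large $n$, all coordinates of $nP\pm A$ in this basis are positive, so $nP\vartriangleright A\vartriangleright-nP$. The construction of $\lambda$ and its limit therefore works on $L_{i-1}$. It gives an additive map $h_i\colon L_{i-1}\to\reals$ with $h_i(P)\ge1$ and with $h_i(A)\ge0$ whenever $A\trianglerighteq0$. Thus, on $L_{i-1}$, $h_i(A)<0$ implies $0\vartriangleright A$, and $h_i(A)>0$ implies $A\vartriangleright0$. Let $L_i$ be the kernel of $h_i$.

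The group $L_i$ contains no non-zero multiple of $P$, so the rank drops in every round and the process stops at some $L_r$. Extend each $h_i$ to a $\mathbb Q$-linear map $\mathbb Q^{\pow(C)}\to\reals$ and put $h=(h_1,\dots,h_r)$. If the first non-zero entry of $h(A)$ is $h_i(A)$, then $A\in L_{i-1}$ and the sign of this entry decides the comparison. If $h(A)=0$, then $A\in L_r$ and there is a tie. So $h$ is as required.

The proofs of Lemmas~\ref{lem:adjacent} and~\ref{lem:all} use only that the values of $h$ lie in a linearly ordered abelian group. They now produce $f=(f_1,\dots,f_r)$ satisfying~\eqref{eq:goal} in the lexicographic order, which is the first claim.

Under weak efficiency, every increment $f(x,y)-f(x-1,y)$ is lexicographically non-negative. In particular, $f_1$ is a counting function. Suppose that $f_1,\dots,f_{i-1}$ are counting functions, and replace $f_i$ by $f_i+M(f_1+\dots+f_{i-1})$. This preserves all lexicographic comparisons. Wherever the old $f_i$ has a negative increment, $f_1+\dots+f_{i-1}$ has a positive one. There are finitely many increments, so for large $M$ the new $f_i$ is a counting function. Doing this for $i=2,\dots,r$ proves the second claim.
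\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballots}]
Lemmas~\ref{lem:signed}--\ref{lem:holder} hold unchanged for $\calZ=\mathbb Z^{\calB}$, and Lemma~\ref{lem:all} applies to any additive score that obeys~\eqref{eq:inv}. So it suffices to find an invariant $g$ that is correct for adjacent committees.

Take $h$ from Lemma~\ref{lem:holder} for an adjacent pair $(U_0,W_0)$. A permutation that fixes both committees is a product of transpositions that do so, and hence it preserves $h$ by Lemma~\ref{lem:swap}. Therefore $h_{\sigma U_0,\sigma W_0}(A)=h(\sigma^{-1}A)$ defines a map $h_{U,W}$ unambiguously for each ordered adjacent pair. This map represents the comparison of $U$ and $W$, and $h_{\sigma U,\sigma W}(\sigma A)=h_{U,W}(A)$.

Let $U_1,\dots,U_j$ be pairwise adjacent, where $j\in\{2,3\}$ and indices are read modulo $j$. For some set $T$, these committees are either all of the form $T\cup\{a_i\}$ or all of the form $T\setminus\{a_i\}$. So the cycle $\pi=(a_1\,\dots\,a_j)$ maps $U_i$ to $U_{i+1}$. For $A\in\calZ$, the signed profile $A^*=\sum_{i=0}^{j-1}\pi^{-i}A$ is fixed by $\pi$. By neutrality, a strict comparison of $U_1$ and $U_2$ in $A^*$ would propagate around the cycle, which is impossible in a weak order. Hence
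\begin{equation}\label{eq:cycle}
\sum_{i=1}^{j}h_{U_i,U_{i+1}}(A)=h_{U_1,U_2}(A^*)=0.
\end{equation}

Fix a ballot $S$. We claim that there is a function $p$ on committees with $h_{U,W}(S)=p(U)-p(W)$ for all adjacent $U,W$. Write $C=\{c_1,\dots,c_m\}$ and define $p$ on the committees within $\{c_1,\dots,c_\ell\}$ by induction on $\ell$. For $\ell=k$ there is only one committee. For $\ell>k$, call such a committee \emph{new} if it contains $c_\ell$, and \emph{old} otherwise. A new committee $W$ is adjacent to at least one old committee $X$, and all these $X$ are pairwise adjacent because they contain $W\setminus\{c_\ell\}$. By~\eqref{eq:cycle}, the value $p(W)=p(X)+h_{W,X}(S)$ does not depend on $X$. Two adjacent new committees $W,W'$ are both adjacent to the old committee $(W\cup W')\setminus\{c_\ell\}$, so~\eqref{eq:cycle} gives the required identity for them too. This proves the claim.

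Any two committees are joined by a chain of adjacent ones, so $p$ is unique up to an additive constant. Let $g(\cdot,S)$ be the choice of $p$ whose values sum to zero. Uniqueness gives $g(\sigma W,\sigma S)=g(W,S)$. By additivity, the difference between the total $g$-scores of adjacent committees $U$ and $W$ in $A$ is $h_{U,W}(A)$, as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Dong and Lederer(2024)]{DL24}
C.~Dong and P.~Lederer.
Refined characterizations of approval-based committee scoring rules.
In \emph{Proceedings of the 38th AAAI Conference on Artificial Intelligence}, 2024. arXiv:2312.08799.

\bibitem[H\"older(1901)]{Holder01}
O.~H\"older.
Die Axiome der Quantit\"at und die Lehre vom Mass.
\emph{Berichte \"uber die Verhandlungen der K\"oniglich S\"achsischen Gesellschaft der Wissenschaften zu Leipzig, Mathematisch-Physische Classe}, 53:1--64, 1901.

\bibitem[Lackner and Skowron(2021)]{LS21}
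M.~Lackner and P.~Skowron.
Consistent approval-based multi-winner rules.
\emph{Journal of Economic Theory}, 192:105173, 2021. We follow the text of arXiv:1704.02453.

\bibitem[Myerson(1995)]{Myerson95}
R.~B. Myerson.
Axiomatic derivation of scoring rules without the ordering assumption.
\emph{Social Choice and Welfare}, 12(1):59--74, 1995.

\bibitem[Pivato(2013)]{Pivato13}
M.~Pivato.
Variable-population voting rules.
\emph{Journal of Mathematical Economics}, 49(3):210--221, 2013.

\bibitem[Skowron et~al.(2019)]{SFS19}
P.~Skowron, P.~Faliszewski, and A.~Slinko.
Axiomatic characterization of committee scoring rules.
\emph{Journal of Economic Theory}, 180:244--273, 2019. arXiv:1604.01529.

\bibitem[Smith(1973)]{Smith73}
J.~H. Smith.
Aggregation of preferences with variable electorate.
\emph{Econometrica}, 41(6):1027--1041, 1973.

\bibitem[Young(1974)]{Young74}
H.~P. Young.
A note on preference aggregation.
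\emph{Econometrica}, 42(6):1129--1131, 1974.

\bibitem[Young(1975)]{Young75}
H.~P. Young.
Social choice scoring functions.
\emph{SIAM Journal on Applied Mathematics}, 28(4):824--838, 1975.

\end{thebibliography}

\end{document}
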